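\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\brho{\overline\rho}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\Emb{Emb}
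\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\pr{pr}
\newcommand\id{\mathrm{id}}

\begin{document}

\title{Critical regularity for unitary representations\\ on nonlinear Gra\ss{}mannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many derivatives of a diffeomorphism a unitary representation must depend on in order to describe submanifolds. For the nonlinear Gra\ss{}mannian of $d$-dimensional submanifolds of a closed $n$-manifold $M$, the critical H\"older exponent is $1+d/2$. In codimension two, we show that the prequantum extensions of the group of exact volume-preserving diffeomorphisms have faithful unitary representations of class $C^r$ for every $r>n/2$. For $r<n/2$, a Lichnerowicz class that is nonzero on $\pi_2(M)$ does not occur in any projective unitary representation of class $C^r$.
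\end{abstract}

\tableofcontents

\section{Introduction}

Geometric quantization lets a Lie group act on the sections of a line bundle over a coadjoint orbit. If the orbit is infinite-dimensional, then no Liouville measure is at hand, and the line bundle alone does not tell us whether there is a unitary representation. In this paper, we study this question for groups of volume-preserving diffeomorphisms. The answer depends on the topology of the group, and it changes at an exponent that we compute.

Let $(M,\mu)$ be a closed, connected manifold of dimension $n\geq2$ with a volume form, and let $G=\Diff_{\rm ex}(M,\mu)_0$ be the group of exact volume-preserving diffeomorphisms. We say that a projective unitary representation of $G$ is \emph{of class $C^r$} if it is continuous for the $C^r$-topology, where $r\geq0$ is real. The group $G$ acts on the nonlinear Gra\ss{}mannian $\Gr^S(M)$ of submanifolds of type $S$. We call a representation \emph{localized on $\Gr^S(M)$} if it has a covariant position observable whose values are $C^1$-submanifolds of type $S$, see Definition~\ref{def:loc}. Representations on square integrable sections over a space of such submanifolds have this property.

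\begin{maintheorem}\label{A}
Let $S$ be a closed manifold of dimension $d$ that embeds in $M$, with $1\leq d\leq n-1$.
\begin{enumerate}
\item If $r>1+d/2$, then the space of $C^1$-embeddings $S\to M$ carries a Borel probability measure $\nu$ that is quasi-invariant under all $C^r$-diffeomorphisms of $M$. The representation of $G$ on $L^2(\nu)$ is of class $C^r$ and localized on $\Gr^S(M)$.
\item If $r<1+d/2$, then no projective unitary representation of $G$ of class $C^r$ is localized on $\Gr^S(M)$.
\end{enumerate}
\end{maintheorem}

Measures on spaces of maps that are quasi-invariant under sufficiently smooth diffeomorphisms go back to Shavgulidze~\cite{Sh88,Sh97}, and Romanov~\cite{Ro16} constructed such measures on framed curves. The point of (i) is the exponent, which is optimal by~(ii).

Now let $n\geq3$. The continuous central extensions of the Lie algebra of $G$ are classified by the Lichnerowicz cocycles
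\[
\psi_\eta(X,Y)=\int_M\eta(X,Y)\,\mu,\qquad[\eta]\in H^2(M,\R),
\]
as conjectured by Roger and proved in~\cite{JRV}. If $S$ is oriented of dimension $n-2$, then the components of $\Gr^S(M)$, with the Marsden--Weinstein form~\cite{MW83}, are coadjoint orbits of central extensions of $G$ \cite{Is96,HV04}. For integral $\mu$, Diez, Janssens, Neeb and Vizman~\cite{DJNV} transgress a differential character with curvature $\mu$ to a prequantum bundle over $\Gr^S(M)$. From the component of $N\in\Gr^S(M)$ they obtain a central Lie group extension $\TT\to\widehat G\to G$ whose class $[\eta]$ is Poincar\'e dual to $[N]$. We call these the \emph{prequantum extensions}.

We say that a central extension $\widehat G$ is \emph{realized in class $C^r$} if it has a unitary representation in which $z\in\TT$ acts by the scalar $z$, and whose associated projective representation of $G$ is of class $C^r$. Our main result makes no assumption on the form of the representation.

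\begin{maintheorem}\label{B}
Let $n\geq3$.
\begin{enumerate}
\item If $r>n/2$, then every prequantum extension is realized in class $C^r$ by a faithful, continuous unitary representation on square integrable sections of the prequantum line bundle over $C^1$-embeddings.
\item Let $\widehat G$ be any central Lie group extension of $G$ by $\TT$, with cocycle $\psi_\eta$. If $\widehat G$ is realized in class $C^r$ for some $r<n/2$, then $[\eta]$ vanishes on $\pi_2(M)$.
\end{enumerate}
\end{maintheorem}

In particular, if $M$ is simply connected, then every prequantum extension with $[\eta]\neq0$ has critical regularity exactly $n/2$. This exponent is invisible at the classical level, since $\psi_\eta$ involves no derivatives of $X$ and $Y$. The restriction to $\pi_2(M)$ cannot be dropped: on a torus, every Lichnerowicz class occurs in class $C^0$ (Example~\ref{ex:Fock}).

Earlier structural results concern much smaller families of representations. Ismagilov~\cite{Is82} describes those whose restrictions to balls are continuous for convergence in measure. Janssens and Niestijl~\cite{JN} show that generalized positive energy forces a projective representation of the group of all compactly supported diffeomorphisms to be trivial on the identity component, in dimension at least two. Goldin, Menikoff and Sharp~\cite{GMS} show that the orbits of vortex filaments in $\R^3$ have no polarization, which obstructs one particular construction. We use no polarization, and we do not claim that our representations are irreducible. The critical values $r=1+d/2$ and $r=n/2$ themselves remain open.

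The existence statements are proved in Section~\ref{s:meas} by composing independent random diffeomorphisms on all scales. The nonexistence statements rest on Theorem~\ref{thm:layer}: if $r<1+d/2$, then diffeomorphisms squeezed into a suitable thin layer of codimension $d$ act almost trivially, although they are far from the identity even in the $C^0$-topology. In Section~\ref{s:obs}, we produce nontrivial central elements from such diffeomorphisms.

\paragraph*{Notation:}
We set $\exp_\TT(t)=e^{2\pi it}$. For non-integer $r>1$ we put $m=\lfloor r\rfloor$. For a map $u$ on Euclidean space, $[u]_r$ is the $(r-m)$-H\"older seminorm of $\nabla^mu$, and $\|u\|_r=\|u\|_\infty+[u]_r$. The norm of a signed measure is its total variation. The letter $C$ denotes constants that may change from line to line.

\section{Projective representations and central extensions}

\subsection{Representations of class $C^r$}

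Let $\brho\colon G\to\mathrm{PU}(\cH)$ be a homomorphism, with $\cH\neq\{0\}$. Conjugation defines a unitary representation $\Ad\brho$ of $G$ on the Hilbert--Schmidt operators. We write $\brho(g_i)\to1$ if $\Ad\brho(g_i)\to1$ strongly. Equivalently, there are unitary operators $V_i\in\brho(g_i)$ that converge strongly to $1$.

\begin{definition}
The representation $\brho$ is \emph{of class $C^r$} if $\brho(g_i)\to1$ whenever $g_i\to\id$ in the $C^r$-topology.
\end{definition}

Class $C^r$ implies class $C^{r'}$ for $r'\geq r$. For the statements about representations in Theorems~\ref{A} and~\ref{B}, we may therefore assume that $r>1$ is not an integer.

\begin{definition}\label{def:loc}
Let $\cK(M)$ be the space of nonempty compact subsets of $M$ with the Hausdorff metric. The representation $\brho$ is \emph{localized on $\Gr^S(M)$} if there is a projection-valued measure $E$ on the Borel sets of $\cK(M)$ such that
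\[
VE(A)V^{-1}=E(gA)\qquad\text{for all }g\in G,\ V\in\brho(g),
\]
and $E(A)=0$ whenever no element of $A$ is the image of a $C^1$-embedding of $S$.
\end{definition}

\subsection{Potentials}

Every $\alpha\in\Omega^{n-2}(M)$ is the \emph{potential} of a vector field $X_\alpha$, defined by $i_{X_\alpha}\mu=d\alpha$. These vector fields form the Lie algebra $\mathfrak g$ of $G$.

\begin{lemm}\label{lem:e}
Let $\widehat G$ be a central Lie group extension of $G$ by $\TT$ with cocycle $\psi_\eta$. After replacing $\eta$ by $-\eta$ if necessary, there are elements $e(\alpha)\in\widehat G$ over the time-one maps $\exp X_\alpha$ such that:
\begin{enumerate}
\item $\hat g\,e(\alpha)\,\hat g^{-1}=e(g_*\alpha)$ for every $\hat g\in\widehat G$ over $g\in G$;
\item $e(\alpha+\beta)=e(\alpha)e(\beta)$ if $i_{X_\alpha}i_{X_\beta}\mu=0$;
\item $e(\gamma)=\exp_\TT\bigl(\int_M\eta\wedge\gamma\bigr)$ if $\gamma$ is closed.
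\end{enumerate}
\end{lemm}

\begin{proof}
Identify the Lie algebra of $\widehat G$ with $\R\oplus_{\psi_\eta}\mathfrak g$. The form $L_X\alpha-i_Xi_{X_\alpha}\mu$ is exact, and $\eta\wedge i_Yi_X\mu=\eta(X,Y)\mu$. So for a sign that depends only on conventions, the map $\Lambda(\alpha)=(\pm\int_M\eta\wedge\alpha,X_\alpha)$ is $\mathfrak g$-equivariant. By differentiation along smooth paths it is $G$-equivariant. As an extension of regular Lie groups, $\widehat G$ has an exponential function~\cite[\S38]{KM}. Put $e(\alpha)=\exp\Lambda(\alpha)$. Then (i) and (iii) are clear, and (ii) follows from $[\Lambda\alpha,\Lambda\beta]=\pm\Lambda(i_{X_\alpha}i_{X_\beta}\mu)$.
\end{proof}

\section{Quasi-invariant measures on embedding spaces}\label{s:meas}

We construct a random embedding as an infinite composition, with one factor for each scale. A given diffeomorphism is absorbed into the factors one after the other, in the manner of a Nash--Moser iteration. The effect on the law is estimated as in Kakutani's theorem~\cite{Ka48}.

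\subsection{A single scale}

Fix a non-integer $r>1$. Choose $\varphi\in C_c^\infty(\R^q)$ such that the operator
\[
Qu=\sum_{k\in\Z^q}u(k)\,\varphi(\,\cdot-k)
\]
fixes all polynomials of degree at most $m$. (For $q=1$, glue Lagrange interpolants with a periodic partition of unity; in general take tensor products.) Taylor's formula gives
\begin{equation}\label{eq:Q}
\|u-Qu\|_r\leq C[u]_r,\qquad\|Qu\|_{C^{m+2}}\leq C\|u\|_\infty .
\end{equation}

\begin{lemm}\label{lem:scale}
There are $c_0,C_0>0$ with the following property. Let $\xi,u\colon\R^q\to\R^q$ satisfy $\|\xi\|_{C^{m+2}}\leq c_0$ and $\|u\|_r\leq c_0$. Then the equation
\[
(\id+u)\circ(\id+\xi)=(\id+\xi+Qu)\circ(\id+u^+)
\]
determines a map $u^+$, and $\|u^+\|_r\leq C_0\bigl([u]_r+\|\xi\|_{C^{m+2}}\|u\|_\infty\bigr)$.
\end{lemm}

\begin{proof}
For small $c_0$, the maps $g=\id+\xi$ and $g'=g+Qu$ are diffeomorphisms, and $\nabla(g'^{-1})$ is bounded in $C^{m+1}$. We have $(\id+u)\circ g=g'+y$ with
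\[
y=(u-Qu)\circ g+(Qu\circ g-Qu).
\]
By \eqref{eq:Q}, $\|y\|_r\leq C[u]_r+C\|\xi\|_{C^{m+2}}\|u\|_\infty$. Finally,
\[
u^+=g'^{-1}\circ(g'+y)-\id=\int_0^1\bigl(\nabla(g'^{-1})\circ(g'+ty)\bigr)\,y\;dt,
\]
so that $\|u^+\|_r\leq C\|y\|_r$.
\end{proof}

\subsection{Random embeddings}

\begin{prop}\label{prop:euclid}
Let $N\subset\R^q$ be a compact submanifold of dimension $d$, and let $r>1+d/2$ be non-integer. There is a Borel probability measure $\nu_1$ on $C^1(N,\R^q)$, concentrated on any prescribed neighbourhood of the inclusion, such that
\[
\|(\id+u)_*\nu_1-\nu_1\|\leq C\|u\|_r
\]
whenever $\|u\|_r$ is small. Here $\id+u$ acts by composition from the left.
\end{prop}

\begin{proof}
Since $2(r-1)>d$, we can fix $\lambda\in(0,\frac12)$ such that $\theta:=2C_0\lambda^{r-1}$ satisfies
\begin{equation}\label{eq:theta}
4\theta^2\lambda^{-d}<1 .
\end{equation}
For $j\geq0$ write $\xi_{[j]}(x)=\lambda^j\xi(\lambda^{-j}x)$. Let $I_j$ be the set of $k\in\Z^q$ for which $\supp\varphi(\,\cdot-k)$ meets the $1$-neighbourhood of $\lambda^{-j}N$. Then $|I_j|\leq C\lambda^{-jd}$.

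\emph{The measure.} Let $\omega=(\omega_{jk})_{j\geq0,\,k\in I_j}$ be independent random vectors in $\R^q$ with density $\vartheta^2$, where $\vartheta\geq0$ is smooth and supported in the unit ball. Put
\[
\xi_j=a2^{-j}\sum_{k\in I_j}\omega_{jk}\,\varphi(\,\cdot-k),\qquad g_j=\id+(\xi_j)_{[j]},
\]
with $a>0$ so small that $\|\xi_j\|_{C^{m+2}}\leq\min(c_0,\lambda^r)$. We have
\begin{equation}\label{eq:gj}
\|g_j-\id\|_\infty\leq Ca\lambda^j,\qquad\|\nabla g_j-1\|_\infty\leq Ca2^{-j}.
\end{equation}
The same bounds hold if the $\omega_{jk}$ are replaced by any coefficients of length at most $2$, indexed by all of $\Z^q$. For fixed $j$, the compositions $g_{j+1}\cdots g_J$ converge uniformly as $J\to\infty$, and their derivatives are within $Ca2^{-j}$ of $1$. By the chain rule, $F_\omega=\lim_Jg_0\cdots g_J$ exists in $C^1$, and $\|F_\omega-\id\|_{C^1}\leq Ca$. Let $\nu_1$ be the law of $F_\omega|_N$.

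\emph{The action of $\id+u$.} Put $u_0=u$. Given $u_j$, apply Lemma~\ref{lem:scale} to $\xi_j$ and $u_j$, and put $u_{j+1}(x)=\lambda^{-1}u_j^+(\lambda x)$. For $b_j=[u_j]_r+\lambda^r\|u_j\|_\infty$ we get
\[
b_{j+1}\leq2\lambda^{r-1}\|u_j^+\|_r\leq\theta b_j .
\]
Hence $\|u_j\|_r\leq\lambda^{-r}\theta^j\|u\|_r$, and for small $\|u\|_r$ the lemma applies at every step. With $g_j'=\id+(\xi_j+Qu_j)_{[j]}$, we obtain by induction
\begin{equation}\label{eq:absorb}
(\id+u)\,g_0\cdots g_J=g_0'\cdots g_J'\,\bigl(\id+(u_J^+)_{[J]}\bigr).
\end{equation}
The vectors $\sigma_{jk}=a^{-1}2^ju_j(k)$ depend only on the $\omega_{il}$ with $i<j$. They satisfy $|\sigma_{jk}|\leq s_j:=C(2\theta)^j\|u\|_r$, and we may assume $s_j\leq1$. Define $(T\omega)_{jk}=\omega_{jk}+\sigma_{jk}$ for $k\in I_j$.

The maps $g_j'$ satisfy \eqref{eq:gj}. On the $\lambda^j$-neighbourhood of $N$, the map $g_j'$ agrees with the $j$-th factor of $F_{T\omega}$. For small $a$, the composition $g'_{j+1}\cdots g'_J$ maps $N$ into this neighbourhood. The maps $g_0'\cdots g_J'$ are uniformly Lipschitz, and the last factor in \eqref{eq:absorb} tends uniformly to $\id$. Therefore
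\[
(\id+u)\circ F_\omega=F_{T\omega}\quad\text{on }N .
\]

\emph{The law of $T\omega$.} Consider the finitely many coordinates with $j\leq J$, and let $p$ be their joint density. Extend $T$ by setting $\sigma_{jk}=0$ if some $\omega_{il}$ with $i<j$ lies outside the unit ball. Being triangular, $T$ is a bijection that preserves Lebesgue measure, so $T\omega$ has density $p'=p\circ T^{-1}$. We have
\[
\int\vartheta(x)\vartheta(x+\sigma)\,dx=1-\tfrac12\|\vartheta(\,\cdot+\sigma)-\vartheta\|_{L^2}^2\geq1-C|\sigma|^2 .
\]
Integrating over the levels $j=J,J-1,\dots,0$ in this order and using \eqref{eq:theta}, we find
\[
\int\sqrt{pp'}=\int\sqrt{p\cdot(p\circ T)}\geq1-C\sum_j|I_j|s_j^2\geq1-C\|u\|_r^2 .
\]
Thus $\|p-p'\|_{L^1}\leq2\|\sqrt p-\sqrt{p'}\|_{L^2}\leq C\|u\|_r$. As $C$ does not depend on $J$, the same bound holds for the laws of $\omega$ and $T\omega$.
\end{proof}

Let $\Emb^1(S,M)$ be the space of $C^1$-embeddings, and fix a smooth embedding $f_0\colon S\to M$.

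\begin{prop}\label{prop:nu}
Let $d=\dim S$ and $r>1+d/2$. There is a Borel probability measure $\nu$ on $\Emb^1(S,M)$ that is quasi-invariant under all $C^r$-diffeomorphisms and gives positive mass to the component of $f_0$. Moreover, $\|(g_i)_*\nu-\nu\|\to0$ whenever $g_i\to\id$ in $C^r$.
\end{prop}

\begin{proof}
Choose a non-integer $s\in(1+d/2,r)$. Embed $M$ in $\R^q$, let $\pr$ be the nearest point projection of a tubular neighbourhood, and let $\Pi_x$ be the orthogonal projection onto the normal space at $x\in M$. Let $\chi$ be a cutoff function in the tubular neighbourhood that is $1$ near $M$. For a $C^s$-diffeomorphism $g$ of $M$, put
\[
u_g(y)=\chi(y)\bigl(g(x)+\Pi_{g(x)}(y-x)-y\bigr),\qquad x=\pr(y).
\]
Then $\pr\circ(\id+u_g)=g\circ\pr$ where $\chi=1$, and $\|u_g\|_s\to0$ as $g\to\id$ in $C^s$. Apply Proposition~\ref{prop:euclid} to $N=f_0(S)$ with exponent $s$, and let $\nu_0$ be the image of $\nu_1$ under $F\mapsto\pr\circ F\circ f_0$. It is concentrated on embeddings close to $f_0$, and
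\begin{equation}\label{eq:nu0}
\|g_*\nu_0-\nu_0\|\to0\quad\text{as }g\to\id\text{ in }C^s .
\end{equation}

Let $\phi_1=\id,\phi_2,\dots$ be dense in $\Diff(M)$, and put $\nu=\sum_k2^{-k}(\phi_k)_*\nu_0$. If $g$ is a $C^r$-diffeomorphism, then $g^{-1}$ is a $C^s$-limit of smooth diffeomorphisms, so $\phi_k^{-1}g\to\id$ in $C^s$ along a suitable sequence of indices. By \eqref{eq:nu0}, $g_*\nu_0$ is a limit of measures $(\phi_k)_*\nu_0$, and hence $g_*\nu_0\ll\nu$. Applying this to all $g\phi_k$ gives $g_*\nu\ll\nu$. The last claim follows from \eqref{eq:nu0}, applied to $\phi_k^{-1}g_i\phi_k$ for each $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(i)]
Let $G$ act on $L^2(\nu)$ by
\begin{equation}\label{eq:rep}
\rho(g)\Psi=\Bigl(\frac{dg_*\nu}{d\nu}\Bigr)^{1/2}\,\Psi\circ g^{-1}.
\end{equation}
For bounded continuous $\Psi$ we have
\begin{equation}\label{eq:cont}
\|\rho(g)\Psi-\Psi\|_{L^2}\leq\|\Psi\|_\infty\|g_*\nu-\nu\|^{1/2}+\|\Psi\circ g^{-1}-\Psi\|_{L^2}.
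\end{equation}
This tends to $0$ as $g\to\id$ in $C^r$, by Proposition~\ref{prop:nu} and dominated convergence. Such $\Psi$ are dense, so $\rho$ is of class $C^r$. It is localized, with $E(A)$ the multiplication by the indicator function of $\{f: f(S)\in A\}$.
\end{proof}

\subsection{Sections of the prequantum bundle}

Let $\mu$ be integral, and let $S$ be oriented of dimension $n-2$, with a smooth fundamental cycle $[S]$. Let $h\colon Z_{n-1}(M)\to\TT$ be a differential character with curvature $\mu$, that is, a homomorphism with $h(\partial b)=\exp_\TT(\int_b\mu)$. It is $G$-invariant. Over the component of $f_0$ in the space of smooth embeddings, there is a circle bundle with connection whose holonomy along a loop is the value of $h$ on the cycle swept out by $S$. By \cite[\S4.2, \S4.3]{DJNV}, the prequantum extension $\widehat G$ for $h$ and $N=f_0(S)$ is the group of its connection-preserving automorphisms that cover elements of $G$. (The opposite orientation convention inverts $\TT$, which is compensated by passing to the complex conjugate representation.)

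We extend this bundle to the component $\cE$ of $f_0$ in $\Emb^1(S,M)$. Smooth chains and $C^1$-chains compute the same homology, so $h$ extends uniquely to $C^1$-cycles, with the same formula on boundaries. For $f\in\cE$, let $\cP_f$ be the set of pairs $(c,z)$, where $z\in\TT$ and $c$ is a $C^1$-chain with $\partial c=f_*[S]-(f_0)_*[S]$, modulo
\[
(c,z)\sim\bigl(c',z\,h(c-c')\bigr).
\]
For $f'$ close to $f$, let $K(f,f')$ be the chain swept out by the short geodesic homotopy from $f$ to $f'$. The local sections $f'\mapsto[c+K(f,f'),1]$ make $\cP\to\cE$ a topological circle bundle. Over the smooth embeddings, this is the usual reconstruction of the above bundle from its holonomy, and parallel transport adds the swept chain. The elements of $\widehat G$ over $g$ are therefore the maps
\begin{equation}\label{eq:lift}
[c,z]\mapsto[g_*c+c_g,\,zz_g],\qquad[c_g,z_g]\in\cP_{g\circ f_0}.
\end{equation}
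This formula defines an action of $\widehat G$ on all of $\cP$.

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Note that $1+\frac{n-2}2=\frac n2$. Restrict the measure $\nu$ of Proposition~\ref{prop:nu} to $\cE$. Let $\cH$ be the space of measurable $\Psi\colon\cP\to\C$ with $\Psi(pz)=z^{-1}\Psi(p)$ and $|\Psi|\in L^2(\cE,\nu)$. Formula \eqref{eq:rep}, with $\Psi\circ\hat g^{-1}$ in place of $\Psi\circ g^{-1}$, defines a unitary representation $\rho$ of $\widehat G$ with $\rho(z)=z$.

For $g$ close to $\id$, let $\hat g$ be the lift \eqref{eq:lift} with $c_g=K(f_0,gf_0)$ and $z_g=1$. Let $[c,z]\in\cP_f$. By the chain homotopy formula, the cycle
\[
g_*c+c_g-c-K(f,gf)
\]
bounds the prism over $c$ of the geodesic homotopy from $\id$ to $g$. The volume of this prism tends to $0$ as $g\to\id$ in $C^1$. Hence $\hat g\to\id$ pointwise on $\cP$, and likewise $\hat g^{-1}\to\id$. Estimate \eqref{eq:cont} now shows that $\rho(\hat g)\to1$ strongly as $g\to\id$ in $C^r$. Since $g\mapsto\hat g$ is a continuous local section, $\rho$ is also continuous on the Lie group $\widehat G$.

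Finally, fix $s_0\in S$. The image of $\nu|_\cE$ under $f\mapsto f(s_0)$ is quasi-invariant under the transitive group $G$, so it has full support. If $g\neq\id$ displaces the ball $B$, then it displaces the non-null set $\{f: f(s_0)\in B\}$, so its lifts do not act by scalars. Thus $\rho$ is faithful.
\end{proof}

\section{Diffeomorphisms supported in thin layers}\label{s:layer}

\subsection{Commuting families of unitary operators}

The factor $\frac12$ in the critical exponent has its origin in the following square root gain.

\begin{lemm}\label{lem:amp}
Let $\Sigma_1,\dots,\Sigma_\ell$ be sets of unitary operators that contain $1$ and are closed under inversion. Suppose that elements of different sets commute, and that $v$ is a vector with
\[
\|u_1\cdots u_\ell v-v\|\leq\kappa\qquad\text{for all }u_1\in\Sigma_1,\dots,u_\ell\in\Sigma_\ell .
\]
Then there are an index $j$ and a vector $w$ such that $\|w-v\|\leq\kappa$ and $\|uw-w\|\leq2\kappa/\sqrt\ell$ for all $u\in\Sigma_j$.
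\end{lemm}

\begin{proof}
For a finitely supported probability measure $\sigma_j$ on $\Sigma_j$, put
\[
\Delta_j=\frac14\int(2-u-u^{-1})\,d\sigma_j(u),\qquad
\Phi_j(w,\sigma_j)=\|w-v\|^2+\ell\langle\Delta_jw,w\rangle .
\]
The $\Delta_j$ commute, $0\leq\Delta_j\leq1$, and $\langle\Delta_jw,w\rangle=\frac14\int\|uw-w\|^2d\sigma_j$. The minimum of $\Phi_j(\,\cdot\,,\sigma_j)$ is attained at $w=(1+\ell\Delta_j)^{-1}v$, and it equals $\langle\ell\Delta_j(1+\ell\Delta_j)^{-1}v,v\rangle$. For $x_j\in[0,1]$ with sum $s$, concavity gives
\[
\frac1\ell\sum_j\frac{\ell x_j}{1+\ell x_j}\leq\frac s{1+s}\leq1-e^{-s}\leq1-\prod_j(1-x_j).
\]
Since $\prod_j(1-\Delta_j)$ is a convex combination of products $u_1\cdots u_\ell$, the spectral theorem yields
\[
\frac1\ell\sum_j\min_w\Phi_j(w,\sigma_j)\leq\Bigl\langle v-\prod_j(1-\Delta_j)v,\,v\Bigr\rangle\leq\frac{\kappa^2}2 .
\]
The $\sigma_j$ can be chosen independently of each other, so $\sup_{\sigma_j}\min_w\Phi_j\leq\kappa^2/2$ for some $j$. The function $\Phi_j$ is affine in $\sigma_j$. In $w$, it is convex and weakly lower semicontinuous on the weakly compact ball of radius $\|v\|$, which contains the minimizers. By the minimax theorem~\cite{Fan}, there is one $w$ with $\Phi_j(w,\sigma_j)\leq\kappa^2/2$ for all $\sigma_j$. Now take for $\sigma_j$ the point masses.
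\end{proof}

\subsection{The thin layer theorem}

Let $n=p+d$ with $p,d\geq1$, write $(x,z)\in\R^p\times\R^d$, and put $D=(-1,1)^d$. For open $O\subset\R^n$, let $\cG(O)$ be the group of time-one maps of vector fields $X_t=X_{\alpha_t}$, where $(\alpha_t)_{t\in[0,1]}$ is a smooth family of potentials supported in a compact subset of $O$. Let $\cG(O,\delta)$ be the subset obtained with $\sup_t\|X_t\|_r\leq\delta$. It is closed under inversion. Subdividing the time interval shows that
\begin{equation}\label{eq:words}
\cG(O,L)\subseteq\cG(O,\delta)^{\lceil L/\delta\rceil}.
\end{equation}
An invertible affine map $A$ preserves the volume up to a constant, so $A_\#g=AgA^{-1}$ defines an isomorphism $\cG(O)\to\cG(AO)$. A \emph{layer map} is an affine map
\[
\iota(x,z)=(x,z_0+sz)\qquad\text{with }s>0,\quad z_0+sD\subseteq D .
\]

We use three elementary facts. Push-forward by a homothety of ratio $\eps\leq1$ multiplies $\|X\|_r$ by at most $\eps^{1-r}$. Vector fields with disjoint compact supports satisfy $\|\sum X_i\|_r\leq3\max\|X_i\|_r$. If $X$ vanishes near the boundary of a cube, then replacing $X$ by zero outside the cube does not increase its norm.

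\begin{theorem}\label{thm:layer}
Let $U\subset\R^p$ be open and bounded, and let $r\in(1,1+d/2)$ be non-integer. Let $v$ be a vector in a unitary representation of $\cG(U\times D)$ such that
\begin{equation}\label{eq:star}
\lim_{\delta\to0}\ \sup\bigl\{\|gv-v\| : g\in\cG(U\times D,\delta)\bigr\}=0 .
\end{equation}
Then for every finite set $F\subset\cG(U\times D)$, there is a sequence of layer maps $\iota_i$ with $(\iota_{i\#}g)v\to v$ for all $g\in F$.
\end{theorem}

\begin{proof}
Put $\beta=1+d/2-r>0$. Fix $\kappa>0$, and choose $\delta\leq1$ such that the supremum in \eqref{eq:star} is at most $\kappa$. It suffices to find a layer map $\iota$ with $\|(\iota_\#g)v-v\|\leq3\kappa$ for $g\in F$. We use two scales
\[
\lambda=1/l,\qquad\eps=\tfrac12\lambda^K,
\]
where $K\geq p/\beta$ is a fixed integer and $l$ is a large integer. Constants $C$ do not depend on $l$. Put $O=\lambda^{-1}U\times D$.

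\emph{Step 1: a layer of thickness $\lambda$.}
The cube $D$ contains $\lambda^{-d}$ disjoint cubes $z_j+\lambda D$. The homotheties $A_j(x,z)=(\lambda x,z_j+\lambda z)$ map $O$ onto disjoint subsets of $U\times D$. So the sets
\[
\Sigma_j=A_{j\#}\,\cG(O,\delta\lambda^{r-1}/3)
\]
commute with each other, and their product lies in $\cG(U\times D,\delta)$. Lemma~\ref{lem:amp} gives an index $j$ and a vector $w$ with $\|w-v\|\leq\kappa$ that is moved at most $2\kappa\lambda^{d/2}$ by $\Sigma_j$. From now on, we let $\cG(O)$ act through $A_{j\#}$. By \eqref{eq:words},
\begin{equation}\label{eq:step1}
\|gw-w\|\leq CL\lambda^\beta\qquad\text{for all }L\geq1,\ g\in\cG(O,L).
\end{equation}

\emph{Step 2: a much thinner layer.}
Call $k\in\Z^p$ admissible if $k+(-2,2)^p\subseteq\lambda^{-1}U$, and put $\square_k=k+(-1,1)^p$. For $c\in(\Z/4)^p$, let $O_c$ be the union of the cubes $\square_k\times D$ over the admissible $k\equiv c$.

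Put $\gamma=p/d$. The linear vector field $-x\cdot\partial_x+\gamma\,z\cdot\partial_z$ is divergence free. Cutting off a potential, we get a vector field $Z$ that agrees with it on $[-1,1]^p\times[-\frac12,\frac12]^d$ and has a potential compactly supported in $(-2,2)^p\times D$. Let $s_c$ be the flow at time $\log(1/\eps)$ of the sum of the translates of $Z$ by the admissible $k\equiv c$. Then $s_c\in\cG(O,C\log(1/\eps))$, and
\[
s_c(k+x,z)=(k+\eps x,\eps^{-\gamma}z)\qquad\text{on }\square_k\times\tfrac12\eps^\gamma D .
\]
The cube $\frac12D$ contains $(2\eps)^{-d}$ disjoint cubes $z_i'+\eps D$. The maps $B_i(x,z)=\bigl(x,\eps^\gamma(z_i'+\eps z)\bigr)$ send $O$ onto disjoint subsets of $O$, and
\begin{equation}\label{eq:homothety}
s_cB_i(k+x,z)=(k+\eps x,\,z_i'+\eps z)\qquad\text{on }\square_k\times D .
\end{equation}
Thus $s_c$ turns the flat boxes $B_i(\square_k\times D)$ into cubes, at a cost that is only logarithmic in $\eps$.

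Consider the mutually commuting sets
\[
\Sigma_i'=\bigcup_cB_{i\#}\,\cG(O_c,\eps^{r-1}).
\]
Take a product with one factor from each $\Sigma_i'$. Collecting the factors that belong to the same $c$, we write it as $\prod_cu_c$. By \eqref{eq:homothety}, $s_cu_cs_c^{-1}$ is generated by a sum of disjointly supported vector fields, one for each pair $(i,k)$. Each of them is the image of a field of norm at most $\eps^{r-1}$ under a homothety of ratio $\eps$. Hence $s_cu_cs_c^{-1}\in\cG(O,3)$. There are $4^p$ values of $c$, so by \eqref{eq:step1} the product moves $w$ by at most
\[
\kappa':=C\lambda^\beta\log(1/\eps).
\]
Note that $\kappa'\to0$ as $l\to\infty$. By Lemma~\ref{lem:amp} and \eqref{eq:words}, there are an index $i$ and a vector $w'$ with $\|w'-w\|\leq\kappa'$ and
\begin{equation}\label{eq:step2}
\|(B_{i\#}g)w'-w'\|\leq C\kappa'\eps^{d/2}\eps^{1-r}=C\kappa'\eps^\beta\qquad\text{for all }g\in\bigcup_c\cG(O_c,1).
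\end{equation}

\emph{Step 3: fragmentation.}
Let $R(x,z)=(\lambda^{-1}x,z)$ and $g\in F$. We claim that $R_\#g$ is a product of at most $C\lambda^{-p}$ elements of $\bigcup_c\cG(O_c,1)$. This is the usual fragmentation argument~\cite{Ba97}, with bounds.

If $g$ is generated by the potentials $\alpha_t^0$, then $R_\#g$ is generated by $\lambda^{-p}R_*\alpha_t^0$. These forms have $C^{m+4}$-norm at most $C\lambda^{-p}$. For large $l$, their supports meet $\square_k\times D$ only for admissible $k$. After subdividing the time interval into $C\lambda^{-p}$ pieces, it suffices to treat potentials $\alpha_t$ with the same support property whose $C^{m+4}$-norm is below a small absolute constant.

Number the classes $c$ from $1$ to $4^p$. Choose a periodic partition of unity $(\chi_c)$ on $\R^p$, with $\chi_c$ supported in $\bigcup_{k\equiv c}\bigl(k+[-\frac34,\frac34]^p\bigr)$. Let $\phi_t^c$ be the flow with potential $(\chi_1+\dots+\chi_c)\alpha_t$, and let $\phi^0_t=\id$. Then $(\phi_t^{c-1})^{-1}\phi_t^c$ has the potential $(\phi_t^{c-1})^*(\chi_c\alpha_t)$. Since $\alpha_t$ is small, this is compactly supported in $O_c$, and its vector field has norm at most $1$. The product of these $4^p$ flows is the flow of $\alpha_t$, which proves the claim.

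The composition $\iota=A_jB_iR$ is a layer map. By \eqref{eq:step2} and the claim,
\[
\|(\iota_\#g)v-v\|\leq2\|w'-v\|+C\lambda^{-p}\kappa'\eps^\beta\leq2\kappa+C\kappa'\qquad\text{for }g\in F .
\]
For large $l$, this is at most $3\kappa$.
\end{proof}

A \emph{box} in $M$ is a smooth embedding $\phi\colon\overline U\times\overline D\to M$ for which $\phi^*\mu$ is constant. It defines a homomorphism $\phi_\#\colon\cG(U\times D)\to G$. Since $r>1$, the elements of $\cG(U\times D,\delta)$ are within $C\delta$ of the identity in $C^r$ for small $\delta$. So if $\brho$ is of class $C^r$, then every vector in $\Ad\brho\circ\phi_\#$ satisfies \eqref{eq:star}, and the same holds for direct sums of such representations.

\subsection{Application to nonlinear Gra\ss{}mannians}

\begin{proof}[Proof of Theorem~\ref{A}(ii)]
Suppose that $\brho$ is of class $C^r$ and localized, with projection-valued measure $E$. Let $U=(-4,4)^{n-d}$ and $U_0=[-1,1]^{n-d}$. For a box $\phi$, let $A_\phi\subset\cK(M)$ be the closed set of those $N$ that miss $\phi((U\setminus U_0)\times D)$ and meet $\phi(U_0\times\{z\})$ for every $z\in D$.

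A $C^1$-submanifold is locally a graph of small slope. So every closed $C^1$-submanifold of dimension $d$ lies in $A_\phi$ for one of the countably many boxes obtained from a finite volume-preserving atlas and rational affine maps. Hence $E(A_\phi)\neq0$ for some $\phi$. Choose a unit vector $v$ in its range.

Let $g\in\cG(U\times D)$ translate $U_0\times\{0\}$ by $\frac52$ in the first coordinate. For every layer map $\iota$, the diffeomorphism $g_\iota=\phi_\#\iota_\#g$ moves a point of each $N\in A_\phi$ into $\phi((U\setminus U_0)\times D)$. Thus $g_\iota A_\phi\cap A_\phi=\emptyset$, and $Vv\perp v$ for $V\in\brho(g_\iota)$. This contradicts Theorem~\ref{thm:layer}, applied to the projection onto $\C v$ as a vector in $\Ad\brho\circ\phi_\#$.
\end{proof}

\begin{rema}
It follows that for $1\leq r<1+d/2$, no Borel probability measure $\nu$ on $\Emb^1(S,M)$ is quasi-invariant under all volume-preserving $C^r$-diffeomorphisms. Indeed, we may assume that $r>1$ is non-integer. The closure of $G$ among the $C^r$-diffeomorphisms is a Polish group. Its representation \eqref{eq:rep} would be a Borel homomorphism between Polish groups, hence continuous, in contradiction with Theorem~\ref{A}(ii).
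\end{rema}

\section{Obstructions for Lichnerowicz cocycles}\label{s:obs}

We turn to Theorem~\ref{B}(ii). Suppose that $\rho$ realizes $\widehat G$ in class $C^r$ on $\cH$, with non-integer $r\in(1,n/2)$, and that $[\eta]$ does not vanish on $\pi_2(M)$. Since $G$ is separable, we may pass to a cyclic subspace and assume that $\cH$ is separable. We derive a contradiction from Theorem~\ref{thm:layer} with $p=2$ and $d=n-2$.

\subsection{Thickened spheres}

On $S^2$ we use the longitude $\theta$ and the height $H\in[-1,1]$, with area form $d\theta\wedge dH$. Put $W_\pm=\{\pm H>-\frac12\}$.

\begin{lemm}\label{lem:sphere}
There is an immersion $\phi\colon S^2\times\overline D\to M$ that is injective on $\overline W_+\times\overline D$ and on $\overline W_-\times\overline D$, such that $\phi^*\mu$ is a constant multiple of the product volume form and $\int_{S^2}\phi^*\eta\neq0$. For $n=3$, it can be chosen as the restriction of such an embedding of $S^2\times[-6,6]$.
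\end{lemm}

\begin{proof}
For $n=3$, the kernel of $[\eta]$ is a proper $\pi_1$-invariant subgroup of $\pi_2(M)$. By the sphere theorem~\cite[Ch.~4]{He76}, some embedded sphere lies outside this subgroup. Its normal bundle is trivial.

For $n\geq4$, take twice a spherical class on which $[\eta]$ is nonzero. Since $\pi_1\mathrm{SO}(n)=\Z/2$, the pull-back of $TM$ to $S^2$ is trivial, and hence isomorphic to $TS^2\oplus\R^{n-2}$. By the Smale--Hirsch theorem~\cite{Hi59}, the class contains an immersion with trivial normal bundle. In general position it is injective apart from finitely many double points. After a reparametrization, each double point has one preimage with $H>\frac12$ and one with $H<-\frac12$.

In both cases, extend to an immersion of a neighbourhood of $S^2\times\{0\}$ in $S^2\times\R^{n-2}$. The density of $\phi^*\mu$ becomes constant if we replace $z_1$ by the integral of this density from $0$ to $z_1$. Finally, rescale $z$.
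\end{proof}

Area-preserving charts identify $W_+$ and $W_-$ with the same disc $U\subset\R^2$, so $\phi$ yields two boxes $\phi^\pm$.

\begin{coro}\label{cor:layer}
For finite sets $F_\pm\subset\cG(W_\pm\times D)$, there is a sequence of layer maps $\iota_i$ such that $\brho(\phi^\pm_\#\iota_{i\#}g)\to1$ for both signs and all $g\in F_\pm$.
\end{coro}

\begin{proof}
Let $(T_k)$ be dense in the unit ball of the Hilbert--Schmidt operators. Apply Theorem~\ref{thm:layer} to the vector $(2^{-k}T_k,2^{-k}T_k)_k$ in the sum of countably many copies of $(\Ad\brho\circ\phi^+_\#)\oplus(\Ad\brho\circ\phi^-_\#)$.
\end{proof}

This is not yet a contradiction. If a fixed relation in $G$ is squeezed into a thin layer, then the central element that it produces tends to $1$, together with the volume of the layer. We need relations whose central element stays away from~$1$.

\subsection{The case $n\geq4$}

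We first construct a flow that acts almost trivially for all times. The idea is to use the relative property~(T) of $(\mathrm{SL}_2(\Z)\ltimes\R^2,\R^2)$ as in~\cite{Bu91}, together with twists of an unknotted torus as in~\cite{Mo83}.

On $\R^n=\C^2\times\R^{n-4}$ use coordinates $(\zeta_1,\zeta_2,y)$ with $\zeta_k=\sqrt{2I_k}\,e^{i\theta_k}$, and put $w=(I_1-8,\zeta_2)\in\R^3$. The volume is standard in the coordinates $(\theta_1,w,y)$. The ring
\[
R=\{|w|^2+|y|^2\leq36\}\cong S^1\times\overline B{}^{n-1}
\]
contains the torus $T=\{I_1=I_2=8,\ y=0\}$ in its interior. The loop of rotations $\zeta_2\mapsto e^{4i\theta_1}\zeta_2$ is contractible in $\mathrm{SO}(3)$. So there is a smooth map $\Theta\colon S^1\times[0,\infty)\to\mathrm{SO}(3)$ such that $\Theta(\,\cdot\,,s)$ is this loop for $s\leq36$ and is constant equal to $1$ for $s\geq49$. The diffeomorphism
\[
A_1(\theta_1,w,y)=\bigl(\theta_1,\ \Theta(\theta_1,|w|^2+|y|^2)\,w,\ y\bigr)
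\]
is compactly supported and volume-preserving. Adding $49t$ to the second argument of $\Theta$ gives an isotopy to the identity through such maps. Define $A_2$ by exchanging $\zeta_1$ and $\zeta_2$. Let $f(I_1,I_2,y)\geq0$ be a nonzero smooth function supported close to $T$. The commuting divergence free vector fields $Y_k=f\partial_{\theta_k}$ satisfy
\begin{equation}\label{eq:A}
\begin{aligned}
A_{1*}Y_1&=Y_1+4Y_2,&\qquad A_{1*}Y_2&=Y_2,\\
A_{2*}Y_1&=Y_1,&A_{2*}Y_2&=Y_2+4Y_1 .
\end{aligned}
\end{equation}
By a homothety and a volume-preserving chart, we place all of this in a small ball in $(W_+\cap W_-)\times D$. In a domain diffeomorphic to $\R^n$, compactly supported divergence free fields have compactly supported potentials. So $A_k$ and the flows of $Y_k$ lie in $\cG(W_+\times D)$. Let $R'\subset R$ be a slightly thinner closed ring whose interior contains $\supp f$.

\begin{lemm}\label{lem:a}
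There are $a_\pm\in\cG(W_\pm\times D)$ that agree on $R'$ and map it onto a tubular neighbourhood of the equator in $(W_+\cap W_-)\times D$.
\end{lemm}

\begin{proof}
For $n\geq4$, circles in $\R^n$ are unknotted. Hence orientation-preserving embeddings of $R$ into $W_\pm\times D\cong\R^n$ are classified up to ambient isotopy by the class in $\pi_1\mathrm{GL}_n^+(\R)=\Z/2$ of the derivative along the core. Since $S^2\times D$ is parallelizable, we can compute this class in the same trivialization for both signs.

Choose an embedding $\epsilon\colon R\to(W_+\cap W_-)\times D$ along the equator with the same class as the inclusion. As $R$ is small, we can arrange that its image has the same volume as $R$. By Moser's theorem for manifolds with boundary~\cite{Mo65,Ba74}, we may take $\epsilon$ volume-preserving. It extends to diffeomorphisms $a_\pm$ of $W_\pm\times D$ that are compactly isotopic to the identity.

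The form $a_\pm^*\mathrm{vol}-\mathrm{vol}$ has integral zero, and it has compact support in the connected complement of $R'$. By Moser's theorem, we can make $a_\pm$ volume-preserving by an isotopy supported outside $R'$. By its parametrized version, the isotopy to the identity can then be made volume-preserving too.
\end{proof}

Apply Corollary~\ref{cor:layer} to $F_+=\{A_1,A_2,a_+\}$ and $F_-=\{a_-\}$. Let $X_k^i\in\mathfrak g$ be the push-forward of $Y_k$ by $\phi^+\iota_i$, and put
\[
a_i=(\phi^-_\#\iota_{i\#}a_-)^{-1}(\phi^+_\#\iota_{i\#}a_+).
\]
Then $\brho(a_i)\to1$, and $a_i$ is the identity on $\phi\iota_i(R')$.

Let $P$ be the projection onto a unit vector $v\in\cH$. Let $\sigma_i$ be the spectral measure of $P$ for the continuous representation $(t_1,t_2)\mapsto\Ad\brho(\exp(t_1X_1^i+t_2X_2^i))$ of $\R^2$. By \eqref{eq:A} and the choice of $\iota_i$, the probability measures $\sigma_i$ are asymptotically invariant in total variation under
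\[
(\xi_1,\xi_2)\mapsto(\xi_1+4\xi_2,\xi_2)\qquad\text{and}\qquad(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2+4\xi_1).
\]
The images of $\{|\xi_1|\leq|\xi_2|\}\setminus\{0\}$ under the powers of the first map are pairwise disjoint, so its mass tends to $0$. The second map does the same for $\{|\xi_2|\leq|\xi_1|\}\setminus\{0\}$. Thus $\sigma_i(\{0\})\to1$, and
\begin{equation}\label{eq:alltimes}
\sup_{t\in\R}\ \bigl\|\Ad\brho(\exp tX_1^i)P-P\bigr\|\longrightarrow0 .
\end{equation}

Next we compute a commutator. Fix $i$, write $a=a_i$ and $X=X_1^i$, and let $\alpha$ be a potential of $X$. Since $a_*X=X$, the form $a_*\alpha-\alpha$ is closed. By Lemma~\ref{lem:e},
\begin{equation}\label{eq:comm}
\hat a\,e(t\alpha)\,\hat a^{-1}e(t\alpha)^{-1}=\exp_\TT(tc),\qquad c=\int_M\eta\wedge(a_*\alpha-\alpha).
\end{equation}
Let $(a^t)$ be the isotopy from $\id$ to $a$ that follows the isotopy of $a_+$, and then that of $a_-$ backwards. If $Z_t$ is its generator, then $a^*\eta-\eta=d\zeta$ with $\zeta=\int_0^1(a^t)^*i_{Z_t}\eta\,dt$. Therefore
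\[
c=\int_Md\zeta\wedge\alpha=\int_M\zeta\wedge d\alpha=\int_M\zeta(X)\,\mu .
\]
The integral of $\zeta$ over a $\theta_1$-circle in $\phi\iota_i(R')$ is the integral of $\eta$ over the torus that this circle sweeps out. This torus is the image of a torus in $S^2\times D$ made of one cylinder in $W_+\times D$ and one in $W_-\times D$. Both cylinders join a loop that is contractible in $(W_+\cap W_-)\times D$ to a loop that is homotopic there to the equator. By the Mayer--Vietoris sequence, the torus is homologous to $\pm S^2$, with the same sign for all circles. So $c$ is a nonzero multiple of $\int f\cdot\int_{S^2}\phi^*\eta$, and $c\neq0$.

For each $i$ we can thus choose $t=t_i$ such that the commutator \eqref{eq:comm} is $-1$. Then all $V_i\in\brho(a_i)$ and $V_i'\in\brho(\exp t_iX_1^i)$ satisfy $V_iV_i'=-V_i'V_i$. By \eqref{eq:alltimes} and $\brho(a_i)\to1$, we can choose them with $V_iv\to v$ and $V_i'v\to v$. This gives $v=-v$, a contradiction.

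\subsection{The case $n=3$}

The twists $A_k$ are not available in dimension three. We use instead that the sphere separates its neighbourhood. Identify $S^2\times[-6,6]$ with its image in $M$. Rescaling $\mu$ and $\eta$ by inverse factors, we may assume that $\mu=d\theta\wedge dH\wedge dz$ there.

Using area-preserving polar charts, choose $b\in G$ supported in two small balls around the poles of $S^2\times\{0\}$, such that $b$ is the half-turn
\[
(\theta,H,z)\mapsto(-\theta,H,-z)\qquad\text{on }\{|H|\geq1-\eps,\ |z|\leq2\eps\}
\]
for some small $\eps>0$. Let $f\colon\R\to[0,1]$ be smooth, with $f(z)+f(-z)=1$ and $f(z)=1$ for $z\geq\eps$. The double twist
\[
\tau(\theta,H,z)=(\theta+4\pi f(z),H,z)
\]
is compactly supported in $S^2\times D$. The $4\pi$-rotation loop is contractible in $\mathrm{SO}(3)$, so $\tau$ is isotopic to the identity through compactly supported volume-preserving maps. Since $H^2_c(S^2\times D)=0$, this isotopy has compactly supported potentials. By fragmentation, $\tau$ is a finite product of elements of $\cG(W_\pm\times D)$.

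Corollary~\ref{cor:layer} now gives layer maps $\iota_i(x,z)=(x,z_i+s_iz)$ such that $\tau_i=\iota_{i\#}\tau$ satisfies $\brho(\tau_i)\to1$. The map $\tau_i$ is the double twist with profile $f_i(z)=f((z-z_i)/s_i)$. Let $b_i$ be the translate of $b$ by $z_i$. After passing to a subsequence, $z_i$ converges, and so $b_i$ converges in $G$.

Choose a smooth function $u(H)$, supported in $\{|H|\geq1-\eps\}$, with
\[
|u|\leq\eps,\qquad\int_{-1}^1u\,dH=0,\qquad c:=16\pi\int_0^1u\,dH\cdot\int_{S^2}\eta\ \notin\Z .
\]
Let $\chi_1(z)$ be supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. The form
\[
\beta_0=-\chi_1(z)\Bigl(\int_{-1}^Hu\Bigr)d\theta
\]
is smooth at both poles. Put $\hat k=e(\beta_0)$. The underlying diffeomorphism $k$ preserves $\partial_\theta$ and the axis $\{H=1\}$, and $k^{\pm1}$ is the shear $z\mapsto z\pm u(H)$ on $\{|z|\leq2\}$.

Let $\chi_2(z)$ be $1$ for $z\leq4$ and $0$ for $z\geq5$, and put $\alpha_i=4\pi\chi_2(z)f_i(z)H\,dz$. Its vector field is $4\pi\chi_2f_i\,\partial_\theta$. The time-one map is $\tau_i\tau'$, where $\tau'$ is supported in $\{4\leq z\leq5\}$. Since $\tau'$ fixes $\beta_0$, its lifts commute with $\hat k$. For $\beta_i=k_*\alpha_i-k^{-1}_*\alpha_i$, Lemma~\ref{lem:e} therefore gives
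\[
e(\beta_i)=\hat k\,e(\alpha_i)\,\hat k^{-2}\,e(\alpha_i)^{-1}\,\hat k=\hat k\,\hat\tau_i\,\hat k^{-2}\,\hat\tau_i^{-1}\,\hat k ,
\]
where $\hat\tau_i$ is any lift of $\tau_i$. Since $\brho(\tau_i)\to1$, we conclude that
\begin{equation}\label{eq:beta}
\rho(e(\beta_i))\to1\quad\text{strongly.}
\end{equation}

The vector field of $\beta_i$ is
\[
X_{\beta_i}=4\pi\bigl(f_i(z-u(H))-f_i(z+u(H))\bigr)\,\partial_\theta .
\]
Its coefficient is even about $z=z_i$ and is supported where $b_i$ is the half-turn. So $b_i$ reverses $X_{\beta_i}$, and $\gamma_i=(b_i)_*\beta_i+\beta_i$ is closed. By Lemma~\ref{lem:e},
\begin{equation}\label{eq:relation}
\hat b_i\,e(\beta_i)\,\hat b_i^{-1}\,e(\beta_i)=\exp_\TT\Bigl(\int_M\eta\wedge\gamma_i\Bigr).
\end{equation}

Let $L$ be the vertical line $\{\theta=0,\ H=0\}$. The closed form $\gamma_i$ is compactly supported in $S^2\times(-6,6)$, and $b_i$ is the identity near $L$. Hence
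\[
\int_M\eta\wedge\gamma_i=\int_{S^2}\eta\cdot\int_L\gamma_i=2\int_{S^2}\eta\cdot\int_L\beta_i .
\]
The integral of $\beta_i$ over the axis $\{H=1\}$ vanishes, because $k$ preserves this axis. Stokes' theorem on the strip $\{\theta=0,\ H\geq0\}$ gives
\[
\int_L\beta_i=-4\pi\int_0^1\!\!\int_\R\bigl(f_i(z-u)-f_i(z+u)\bigr)\,dz\,dH=8\pi\int_0^1u\,dH .
\]
So the right-hand side of \eqref{eq:relation} is $\exp_\TT(c)\neq1$ for all $i$. On the other hand, $\rho(\hat b_i)$ converges strongly to a unitary operator for suitable lifts $\hat b_i$. By \eqref{eq:beta}, the image of the left-hand side under $\rho$ tends to $1$. This contradiction completes the proof of Theorem~\ref{B}.\qed

\subsection{Examples}

\begin{exam}
If $M$ is simply connected, then $\pi_2(M)=H_2(M,\Z)$, so Theorem~\ref{B}(ii) applies to every nonzero Lichnerowicz class. For instance, the extension attached in~\cite{DJNV} to the diagonal of $S^2\times S^2$ is realized in class $C^r$ for every $r>2$ and for no $r<2$. For a hyperplane in $\C\mathrm P^k$ with $k\geq2$, the critical exponent is $k$.
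\end{exam}

\begin{exam}
For the knot $\{*\}\times S^1$ in $S^2\times S^1$, the prequantum extension has critical exponent $3/2$. For knots in $S^3$ the Lichnerowicz class vanishes, but by Theorem~\ref{A} the exponent $3/2$ is still critical for representations that are localized on the space of knots.
\end{exam}

The last example shows that classes which vanish on $\pi_2(M)$ can behave differently. It is an instance of the standard Fock space construction from a $1$-cocycle~\cite{Ar70}. Representations indexed by $H^1(M,\R)$ also appear in~\cite{Is82}.

\begin{exam}\label{ex:Fock}
Let $a_1,a_2$ be closed real $1$-forms, and put $a=a_1+ia_2$. For $g\in G$, let $b(g)\in L^2(M,\mu)$ be the primitive of $g_*a-a$ with mean zero. Then $b(gg')=b(g)+g_*b(g')$. If $g$ is $C^0$-close to the identity, then $b(g)(x)$ is, up to an additive constant, the integral of $a$ along the short geodesic from $x$ to $g^{-1}(x)$. So the affine isometric action on $L^2(M,\mu)$ defined by $b$ is $C^0$-continuous.

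The Weyl operators on the Fock space of $L^2(M,\mu)$ turn this action into a projective representation of class $C^0$, with the smooth multiplier $\exp(\pm i\operatorname{Im}\langle b(g),g_*b(g')\rangle)$. The derivative of $b$ is $X\mapsto-a(X)$. The Lie algebra cocycle is therefore a nonzero multiple of
\[
\operatorname{Im}\int_M\overline{a(X)}\,a(Y)\,\mu=\psi_{a_1\wedge a_2}(X,Y).
\]
Taking tensor products, we see that on the torus $\TT^n$ every Lichnerowicz class belongs to a central extension that is realized in class $C^0$.
\end{exam}

\end{document}
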